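\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ol}{\overline}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\title{Partially convex immersions of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed oriented hypersurface immersed in $\R^{n+1}$ is regularly homotopic to one with at least $\lfloor n/2\rfloor$ positive principal curvatures at each point, and that this number is optimal for all $n\geq 2$. Thus every regular homotopy class contains a $k$-convex hypersurface, in the sense of Gromov, precisely when $k\leq n/2$.
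\end{abstract}

\maketitle

\section{Introduction}

A smooth immersion $f\colon M^n\to\R^{n+1}$ of a closed oriented manifold, $n\geq 2$, is (strictly) \emph{$k$-convex} \cite[\S$\frac12$]{gromov:sign} if at least $k$ of its principal curvatures are positive at every point. Signs are taken with respect to the Gauss map $G_f\colon M\to\S^n$, so that a sphere with its outward normal has positive curvatures. The basic problem is to decide \emph{which manifolds, and which regular homotopy classes, admit such immersions}.

For $k=n$ there are only the ovaloids, by Hadamard's theorem. More generally, Gromov \cite{gromov:sign} showed that if $k>(n+1)/2$, then $f$ extends to an immersion of a compact manifold bounded by $M$. An extension of this kind, which also exists whenever $f$ is an embedding, strongly restricts $M$ as soon as $k\geq 2$; for instance, $M$ cannot be the torus $\T^n$ (Note \ref{note:filling}). At the other extreme, Lawson and Michelsohn \cite{lm:frizzing} showed that any closed oriented hypersurface may be approximated by one with positive mean curvature, so $1$-convexity places no restriction on $M$. The principal curvatures of hypersurfaces with boundary are likewise unconstrained \cite{ghomi&kossowski}. These results leave the following question, which to our knowledge has not been settled for any $k\geq 2$.

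\begin{question}\label{question}
Does $k$-convexity restrict the topology, or the regular homotopy class, of a closed immersed hypersurface when $k\leq (n+1)/2$? In particular, can a torus be $2$-convex?
\end{question}

We show that there are no restrictions at all up to the middle dimension:

\begin{thm}\label{thm:main}
Let $M^n$ be a closed oriented manifold, and $1\leq k\leq n/2$. Then every smooth immersion $f\colon M\to\R^{n+1}$ is regularly homotopic to a $k$-convex immersion.
\end{thm}

For every $k>n/2$, including $k=(n+1)/2$, the conclusion fails for some immersion of $\T^n$ (Note \ref{note:sharp}). So Question \ref{question} is answered for all $n$ and $k$. It also follows that, for $k\leq n/2$, a closed $n$-manifold has a $k$-convex immersion in $\R^{n+1}$ if and only if it is stably parallelizable. This applies to all tori, and to all homotopy spheres \cite{km}.

The proof is by corrugation, in the spirit of convex integration \cite{em,gromov:pdr}. We map $M$ to $\S^n$ by a local diffeomorphism outside a cube, and regard the cube as a hypersurface moving in $\S^n$. Wherever this hypersurface moves backward, we make its principal curvatures distinct by means of small waves. We then superimpose a thin figure eight curve in each of its normal planes in $\R^{n+1}$, tilted according to the $k$th principal curvature. Figure eight corrugations go back to Thurston \cite{levy}. The device of keeping a Gauss map close to prescribed semicircles, by placing thin figure eight curves along a suitable frame of a normal bundle, is due to Ghomi \cite{ghomi:directed}. Section \ref{sec:example} shows in an explicit case how it produces positive curvatures.

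We do not address whether the immersion in Theorem \ref{thm:main} can be chosen uniformly close to $f$, or whether it is unique up to $k$-convex regular homotopy. The term ``$k$-convex'' is also used for a condition on sums of principal curvatures \cite{sha}, which is not the one studied here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Identify $SO(3)$ with the positive orthonormal frames $(a,b,c)$ of $\R^3$, and define $f\colon SO(3)\times\T^2\to\mathbf{C}^3\simeq\R^6$ by
$$
f:=e^{i\phi}\big(r_1(t)\,a+i\,r_2(t)\,b\big),\qquad (r_1,r_2):=(3+\cos t)\,(2,1)+\tfrac14\sin 2t\,(0,1).
$$
The profile $(r_1,r_2)$ is a figure eight curve in the sector $r_1>r_2>0$. For fixed $t$, the image is one of Cartan's isoparametric hypersurfaces in a $5$-sphere \cite{nomizu}. Set $s:=\sin t$ and $\ell:=\frac12\cos 2t$. A normal field along $f$ is given by $e^{i\phi}(N_1a+iN_2b)$, where
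$$
(N_1,N_2):=(r_2',-r_1')=(\ell-s,\,2s).
$$
Rotating the frame and varying $\phi$, we find that $c$, $ic$ and $b\pm ia$, multiplied by $e^{i\phi}$, are principal directions. Up to a common positive factor, the corresponding curvatures are
$$
\frac{\ell-s}{r_1},\qquad \frac{2s}{r_2},\qquad \frac{\ell-3s}{r_1-r_2},\qquad \frac{\ell+s}{r_1+r_2}.
$$
Now $\ell+|s|=\frac12+|s|-s^2>0$. So the second and fourth curvatures are positive when $s>0$, and the first and third are positive when $s\leq 0$. Thus $f$ is a $2$-convex immersion, although $SO(3)\times\T^2$ has no $2$-convex embedding in $\R^6$ (Note \ref{note:filling}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{subsec:sliced}
We may assume that $M$ is connected. Orientations are chosen so that $G_f$, followed by the image of a positive basis of $T_qM$, is a positive basis of $\R^{n+1}$, and so that the Gauss map of $\S^n$ is the identity. A \emph{monomorphism} is a continuous map of vector bundles which is linear and injective on each fiber, and homotopies of these are always through monomorphisms. We need three standard cases of the Smale--Hirsch theorem \cite{smale,hirsch,phillips}; see also \cite{em}.
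\begin{itemize}
\item[(a)] Passing to differentials gives a bijection between regular homotopy classes of immersions $M\to\R^{n+1}$ and homotopy classes of monomorphisms $TM\to\R^{n+1}$.
\item[(b)] If $V$ is a connected noncompact $n$-manifold, then every monomorphism $TV\to T\S^n$ is homotopic to the differential of a local diffeomorphism.
\item[(c)] A family of monomorphisms $T[0,1]^{n-1}\to T\S^n$, parametrized by $[0,1]$, which is given by differentials near $\partial[0,1]^n$, is homotopic to a family of differentials of immersions, by a homotopy which is fixed near $\partial[0,1]^n$.
\end{itemize}

Set $m:=n-1$, and fix a cube $Q\simeq[0,1]^n$ in $M$ with positively oriented coordinates $(x_1,\dots,x_m,t)$. The level sets of $t$ are the \emph{slices} of $Q$. We call a smooth map $F\colon M\to\S^n$ \emph{admissible} if it immerses each slice, and $dF$ is an orientation preserving isomorphism at every point of $M\smallsetminus\inte Q$. Write $F_i$, $F_t$ for the partial derivatives of $F$, and let $\nu$ be the unit normal of the slices in $\S^n$ such that $(F_1,\dots,F_m,\nu)$ is positive. Then
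$$
g_{ij}:=\langle F_i,F_j\rangle,\qquad h_{ij}:=\langle F_{ij},\nu\rangle,\qquad v:=\langle F_t,\nu\rangle
$$
are the fundamental forms and the normal speed of the slices. Since $v>0$ on $\partial Q$,
$$
K_F:=\{q\in Q\mid v(q)\leq 0\}
$$
is a compact subset of $\inte Q$. If $\rho$ is any function with compact support in $\inte Q$ such that $v+\rho>0$, then
$$
\Phi_F:=dF+\rho\, dt\otimes\nu
$$
is a monomorphism $TM\to\R^{n+1}$. Its homotopy class does not depend on $\rho$, and is constant along smooth paths of admissible maps.

We claim that there is an admissible $F$ with $\Phi_F$ homotopic to $df$. Note that $df$ is an orientation preserving monomorphism $TM\to T\S^n$ covering $G_f$. Apply (b) to the complement of the center of $Q$, and cut off the homotopy near that point. This deforms $df$ to a monomorphism which is the differential of a map outside a small ball in $\inte Q$. Next apply (c) to its restrictions to the slices. After smoothing in $t$, we obtain an admissible map $F$. The last homotopy is so far defined only on vectors tangent to the slices. But the values on $\partial_t$ which complete it to an orientation preserving monomorphism into $T\S^n$ form an open half-space. So, by a partition of unity, it extends to a homotopy on $TM$ which is fixed outside $Q$ and ends at $\Phi_F$, as claimed.

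\subsection{}\label{subsec:waves}
Next we describe the waves which will be used to improve $F$. For a smooth function $u$ with compact support in $\inte Q$, set
$$
F^u:=\cos(u)\,F+\sin(u)\,\nu.
$$
Let $D$ denote differentiation with respect to $x_1,\dots,x_m$ only. If $u$ and $Du$ are small, then $F^{\beta u}$ is admissible for $0\leq\beta\leq 1$, regardless of the size of $u_t$. So $\Phi_{F^u}$ is homotopic to $\Phi_F$. Further, the unit normal $\nu^u$ of the new slices is a smooth function of $(q,u,Du)$. Setting $\sigma:=\langle \cos(u)\nu-\sin(u)F,\nu^u\rangle$, we obtain
\begin{equation}\label{eq:variation}
g^u=\hat g,\qquad h^u=\hat h+\sigma D^2u,\qquad v^u=\hat v+\sigma u_t,
\end{equation}
where $\hat g$, $\hat h$, $\hat v$, $\sigma$ are smooth functions of $(q,u,Du)$ which reduce to $g$, $h$, $v$, $1$ when $(u,Du)=0$.

For $r=2$ and $r=3$ there is a smooth function $W(\theta,\tau)$, $2\pi$-periodic in each variable, such that
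\begin{equation}\label{eq:W}
W_\tau\geq 1\quad\text{wherever}\quad \partial_\theta^{\,r}W=0.
\end{equation}
For $r=3$, take $W:=16\sin\omega+\sin2\omega$, where $\omega:=\theta+\tau$. If $\partial^3_\theta W=0$, then $\cos2\omega=-2\cos\omega$. So $\cos\omega=(\sqrt3-1)/2$, and $W_\tau=12\cos\omega>1$. For $r=2$, set $y:=\frac13\cos\tau$ and
$$
W:=(2+\sin\tau)\Big(4(1-2y^2)\cos\theta+y\cos2\theta+y+\tfrac{14}{3}y^3\Big)+w(\tau).
$$
Then $W_{\theta\theta}=-4(2+\sin\tau)(\cos\theta-y)(1+2y\cos\theta)$, which vanishes only where $\cos\theta=y$. At these points the expression in large parentheses equals $4y-\frac43y^3$, and its partial derivative with respect to $y$ vanishes. Hence
$$
W_\tau=12y^2-4y^4+w'(\tau)
$$
there. Since $12y^2-4y^4$ has positive mean, we may choose a periodic $w$ so that the right hand side is a positive constant. Dividing $W$ by that constant yields \eqref{eq:W}.

Now let $U\subset\inte Q$ be an open neighborhood of $K_F$, and $\eta$ be a linear function of $x_1,\dots,x_m$. Choose a smooth function $0\leq\chi\leq1$, with compact support in $U$, which equals $1$ on $K_F$. Fix $C>\max|v|$, so that $v+C\chi>0$ on $Q$. For large $\lambda$ put
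\begin{equation}\label{eq:u}
u:=\lambda^{\frac12-r}\,\chi\,W\big(\lambda\eta,\,C\lambda^{r-\frac12}\,t\big),\qquad \alpha:=\sqrt\lambda\,\chi\,\partial_\theta^{\,r}W,
\end{equation}
where all derivatives of $W$ are evaluated at the same arguments as $W$. As $\lambda\to\infty$ we have, uniformly on $Q$,
\begin{equation}\label{eq:asymp}
D^iu=o(1)\;\;\text{for $i<r$},\qquad D^ru=\alpha\, d\eta^r+o(1),\qquad v^u=v+C\chi W_\tau+o(1).
\end{equation}
These waves have the following property.
\begin{itemize}
\item[($*$)] If $\lambda\to\infty$ and $q_\lambda\in K_{F^u}$, then, along a subsequence, $q_\lambda$ converges to a point $q\in U$, and $|\alpha(q_\lambda)|\to\infty$.
\end{itemize}
Indeed, pass to a subsequence along which $q_\lambda$ converges to some $q\in Q$, and the arguments of $W$ converge modulo $2\pi$. In the limit, $v+C\chi W_\tau\leq 0<v+C\chi$. So $\chi(q)>0$ and $W_\tau<1$. The first inequality gives $q\in U$. By \eqref{eq:W}, the second shows that the limit of $\partial^{\,r}_\theta W$ is not zero. This proves ($*$).

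\subsection{}\label{subsec:simple}
We use the case $r=2$ to separate the principal curvatures of the slices over $K_F$. Let $L_j$ be the span of $\partial_1,\dots,\partial_j$, with $L_0:=0$, and $z_j\in L_j$ be a unit vector orthogonal to $L_{j-1}$ with respect to $g$. Then $dx_j(z_j)$ never vanishes, while $dx_i(z_j)=0$ for $i>j$. So, choosing the constants $c_1,\dots,c_m$ large in turn, we obtain a function $\xi:=\sum c_ix_i$ with
\begin{equation}\label{eq:xi}
d\xi(z_j)\neq0\quad\text{on $Q$, for $j=1,\dots,m$}.
\end{equation}
This condition persists under the perturbations \eqref{eq:u} for large $\lambda$, since $g^u\to g$.

Call a nonzero vector $e\in L_j$ a \emph{principal vector of $L_j$} if $h(e,\cdot)=\kappa\, g(e,\cdot)$ on $L_j$ for some $\kappa\in\R$. Let $U_j$ be the set of points of $\inte Q$ at which no principal vector of $L_j$ lies in $\ker d\xi$. This set is open, because limits of unit principal vectors are principal. We show by induction on $j$ that $F$ may be chosen so that
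$$
K_F\subset U_j.
$$
For $j=1$ this holds by \eqref{eq:xi}. Suppose that $K_F\subset U_{j-1}$, and define $u$ by \eqref{eq:u} with $r=2$, $U=U_{j-1}$ and $\eta=x_j$. We claim that $F^u$ has the desired property for large $\lambda$.

If not, then along a sequence $\lambda\to\infty$ there are points $q_\lambda\in K_{F^u}$ at which $L_j$ has a unit principal vector $e_\lambda\in\ker d\xi$, with respect to $F^u$. By ($*$) we may assume that $q_\lambda\to q\in U_{j-1}$, $|\alpha(q_\lambda)|\to\infty$, and $e_\lambda$ converges to a unit vector $e\in L_j\cap\ker d\xi$. By \eqref{eq:variation} and \eqref{eq:asymp}, there are numbers $\kappa_\lambda$ such that, for each fixed $X\in L_j$,
\begin{equation}\label{eq:eigen}
h(e,X)+\sigma\alpha\,dx_j(e_\lambda)\,dx_j(X)=\kappa_\lambda\,g^u(e_\lambda,X)+o(1),
\end{equation}
where $h$ is evaluated at $q$. After passing to a subsequence, either $|\kappa_\lambda|\to\infty$ or $\kappa_\lambda$ converges. In the first case, taking $X\in L_{j-1}$ in \eqref{eq:eigen} gives $g(e,X)=0$. So $e=\pm z_j$, which contradicts \eqref{eq:xi}. In the second case, taking $X=\partial_j$ gives $dx_j(e)=0$, i.e., $e\in L_{j-1}$. Then taking $X\in L_{j-1}$ shows that $e$ is a principal vector of $L_{j-1}$, which contradicts $q\in U_{j-1}$. This completes the induction.

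So we may assume that $K_F\subset U_m$. The principal curvatures $\kappa_1\leq\dots\leq\kappa_m$ of the slices, i.e., the eigenvalues of $h$ with respect to $g$, are distinct on $U_m$, since an eigenspace of dimension two or more would contain a nonzero vector of $\ker d\xi$.

\subsection{}\label{subsec:ridge}
From now on $\kappa:=\kappa_k$, and $e_1,\dots,e_m$ denote orthonormal principal vectors of a slice, corresponding to $\kappa_1,\dots,\kappa_m$. Let $U'\subset\inte Q$ be the open set where the $\kappa_i$ are distinct, so that $\kappa$ is smooth, and where
$$
d\kappa(e_k)\neq 0.
$$
We claim that $F$ may be chosen so that $K_F\subset U'$. To see this, define $u$ by \eqref{eq:u} with $r=3$, $U=U_m$ and $\eta=\xi$. If $F^u$ fails to have this property along a sequence $\lambda\to\infty$, let $q_\lambda\in K_{F^u}$ be points where it fails. By ($*$) we may assume that $q_\lambda\to q\in U_m$ and $|\alpha(q_\lambda)|\to\infty$.

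This time $D^2u\to0$, so $(g^u,h^u)\to(g,h)$. Hence the principal curvatures of the new slices at $q_\lambda$ are eventually distinct, and their $k$th unit principal vectors $e_\lambda$ stay away from $\ker d\xi$. By the formula for the derivative of a simple eigenvalue, together with \eqref{eq:variation} and \eqref{eq:asymp},
$$
d\kappa^u(e_\lambda)=\big(D_{e_\lambda}h^u-\kappa^uD_{e_\lambda}g^u\big)(e_\lambda,e_\lambda)=\sigma\alpha\,d\xi(e_\lambda)^3+O(1).
$$
This is not zero for large $\lambda$, which is a contradiction.

\subsection{}\label{subsec:eight}
Now fix an admissible $F$ such that $\Phi_F$ is homotopic to $df$ and $K_F\subset U'$. Let $\chi$, $\psi\colon M\to[0,1]$ be smooth functions with compact support in $U'$, such that $\psi=1$ on $K_F$ and $\chi=1$ near $\supp\psi$. Fix $C>\max|v|$, so that
$$
\delta:=\min_Q\,(v+C\psi)>0.
$$
The normal planes of the slices in $\R^{n+1}$ are spanned by $\nu$ and $E:=F-\kappa\nu$. For large $R$, we set $\lambda:=R^{5/2}$ and
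\begin{equation}\label{eq:f}
\tilde f:=F+\frac1\lambda\Big(R\,\chi\cos(\lambda t)\,E+C\,\psi\sin(2\lambda t)\,\nu\Big).
\end{equation}
We will show that $\tilde f$ is the desired immersion. Outside $Q$, $\tilde f=F$ is an orientation preserving local diffeomorphism to $\S^n$, so all its principal curvatures equal $1$.

On $Q$ put
$$
s:=-R\,\chi\sin(\lambda t),\qquad \ell:=v+2C\psi\cos(2\lambda t).
$$
If $\psi=0$ or $|\sin(\lambda t)|\leq1/2$, then $\ell\geq v+C\psi$. Thus every point $q\in Q$ satisfies one of the following:
$$
\text{(i)}\;\;\ell\geq\delta,\qquad\qquad \text{(ii)}\;\;q\in\supp\psi\;\text{ and }\;|s|\geq R/2.
$$
All estimates below are uniform on $Q$ as $R\to\infty$. Differentiating \eqref{eq:f} yields
\begin{gather*}
\tilde f_i=F_i+O(R^{-3/2}),\qquad \tilde f_{ij}=F_{ij}+O(R^{-3/2}),\\
\tilde f_t=(F_t-v\nu)+sE+\ell\nu+O(R^{-3/2}),
\end{gather*}
where $F_t-v\nu$ is tangent to the slices of $F$. Further, on $\supp\psi$,
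$$
\tilde f_{it}=sE_i+O(1),\qquad \tilde f_{tt}=-R^{7/2}\cos(\lambda t)\,E+O(R^{5/2}).
$$
Define $N$ by $\langle N,\cdot\,\rangle=\det(\,\cdot\,,\tilde f_1,\dots,\tilde f_m,\tilde f_t)/\sqrt{\det g}$. Then
\begin{equation}\label{eq:N}
N=(\ell-\kappa s)\,F-s\,\nu+O(R^{-1/2}).
\end{equation}
Let $B$ be the symmetric bilinear form on $TQ$ with components $-\langle N,\tilde f_{ab}\rangle$. Wherever $B\neq0$ we have $N\neq0$. So $\tilde f$ is an immersion there, with Gauss map $N/\|N\|$ and second fundamental form $B/\|N\|$.

To compute $B$, note that $\langle F,F_{ij}\rangle=-g_{ij}$, that $E_i+(\partial_i\kappa)\nu=F_i-\kappa\nu_i$ is orthogonal to both $F$ and $\nu$, and that $\langle N,E\rangle=\ell+O(R^{-1/2})$ is bounded. Consequently
\begin{equation}\label{eq:Bij}
B_{ij}=\ell\,g_{ij}+s\,(h_{ij}-\kappa g_{ij})+O(R^{-1/2})
\end{equation}
on $Q$, while on $\supp\psi$
\begin{equation}\label{eq:Bt}
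B_{it}=-s^2\,\partial_i\kappa+O(R),\qquad B_{tt}=O(R^{7/2}).
\end{equation}

\subsection{}\label{subsec:positive}
We now find, at each point of $Q$, a $k$-dimensional subspace on which $B$ is positive definite. Let $P$ be the span of $e_1,\dots,e_{k-1}$ if $s\leq 0$, and the span of $e_{k+1},\dots,e_{2k-1}$ if $s>0$. This is where we use the assumption $k\leq n/2$, which says that $2k-1\leq m$. In either case $\dim P=k-1$, and $s(h-\kappa g)$ is nonnegative on $P\oplus\R e_k$. So in case (i), \eqref{eq:Bij} shows that $B$ is positive definite on $P\oplus\R e_k$ for large $R$.

In case (ii), $|d\kappa(e_k)|$ and the gaps between the $\kappa_i$ are bounded below, since $\supp\psi$ is a compact subset of $U'$. Choose the sign of $e_k$ so that $d\kappa(e_k)<0$, and set
$$
Y:=e_k+R^{-7/4}\,\partial_t.
$$
By \eqref{eq:Bij} and \eqref{eq:Bt},
$$
B(Y,Y)=2R^{-7/4}s^2\,|d\kappa(e_k)|+O(1).
$$
So there is a constant $c>0$ such that, for large $R$ and all unit vectors $X\in P$,
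$$
B(Y,Y)\geq cR^{1/4},\qquad B(X,X)\geq cR,\qquad B(X,Y)=O(R^{1/4}).
$$
Thus $B(X,Y)^2<B(X,X)B(Y,Y)$ for large $R$, and $B$ is positive definite on $P\oplus\R Y$. We conclude that $\tilde f$ is a $k$-convex immersion.

\subsection{}\label{subsec:homotopy}
Finally we check the regular homotopy class of $\tilde f$. Define $\Phi_F$ with $\rho=C\psi$, and consider $(1-\beta)\,d\tilde f+\beta\,\Phi_F$ for $0\leq\beta\leq1$. Outside $Q$ this is $dF$. On $Q$, the cross product of its values on $\partial_1,\dots,\partial_m,\partial_t$ is again given by \eqref{eq:N}, with $s$ and $\ell$ replaced by
$$
s_\beta:=(1-\beta)s,\qquad \ell_\beta:=(1-\beta)\ell+\beta(v+C\psi).
$$
For large $R$, both (i) and (ii) imply that $\ell+|s|\geq\delta$. Hence $\ell_\beta+|s_\beta|\geq\delta$. Since $\kappa$ is bounded, it follows that the cross product does not vanish when $R$ is large. So $d\tilde f$ is homotopic to $\Phi_F$, and therefore to $df$. By (a), $\tilde f$ is regularly homotopic to $f$. \qed

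%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{note:sharp}
The range of $k$ in Theorem \ref{thm:main} cannot be enlarged. Let $f$ be $k$-convex, and $\pm p\in\S^n$ be regular values of $G_f$. Then $\langle f,p\rangle$ is a Morse function, whose critical points are those where $G_f=\pm p$. Where $G_f=p$, the index is the number of positive principal curvatures, and so is at least $k$. Where $G_f=-p$, the index $i$ is the number of negative ones, so $i\leq r:=n-k$, and the local degree of $G_f$ is $(-1)^i$.

If $k>n/2$, then $r<k$. So $G_f^{-1}(-p)$ consists precisely of the critical points of index at most $r$. Let $\mu_i$ be the number of critical points of index $i$, and $b_i$ be the Betti numbers of $M$. The Morse inequalities give
$$
(-1)^{r}\deg(G_f)=\sum_{i=0}^{r}(-1)^{r-i}\mu_i\;\geq\;\sum_{i=0}^{r}(-1)^{r-i}b_i.
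$$
For $M=\T^n$ the last sum is $\binom{n-1}{r}>0$. On the other hand, applying (a) to a trivialization $T\T^n\to\R^n\subset\R^{n+1}$ gives an immersion of $\T^n$ whose Gauss map has degree zero. That immersion is therefore not regularly homotopic to a $k$-convex one. When $n$ is even, $\deg(G_f)$ is half the Euler characteristic of $M$, so $\T^n$ has no $k$-convex immersion at all for $k>n/2$.

\subsection{}\label{note:filling}
Suppose that $M$ is connected, and that a $k$-convex immersion $f$ extends to an immersion of a compact $(n+1)$-manifold $\ol M$ with $\partial\ol M=M$. Then, as is well known \cite{gromov:sign}, $\ol M$ has the homotopy type of a complex of dimension at most $n-k$. Indeed, $G_f$ points out of $\ol M$, as one sees at a point farthest from the origin. Further, the height function in Note \ref{note:sharp} has no critical points in the interior of $\ol M$. So, by Morse theory, $\ol M$ has one cell of dimension $i$ for each critical point of index $i$ on $M$ where $G_f=-p$, and these all have $i\leq n-k$.

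If $k\geq 2$, it follows that
$$
H^2(\ol M,M;\Z_2)\simeq H_{n-1}(\ol M;\Z_2)=0.
$$
So every class in $H^1(M;\Z_2)$ extends to $\ol M$, and hence any product of $n$ such classes vanishes. This is false for $\T^n$ and for $SO(3)\times\T^2$. Thus, for $k\geq2$, the $k$-convex tori given by Theorem \ref{thm:main}, like the example in Section \ref{sec:example}, must have double points and cannot bound an immersed manifold.

\subsection{}\label{note:ambient}
Being $k$-convex is invariant under dilations, and persists under $\mathcal{C}^1$-small changes of the ambient metric. So a sufficiently small copy of $\tilde f$, placed in a normal coordinate chart of a Riemannian manifold, is still $k$-convex. Consequently every closed stably parallelizable $n$-manifold has a $\lfloor n/2\rfloor$-convex immersion in each nonempty open subset of any Riemannian $(n+1)$-manifold.

\end{document}
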